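\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\po}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfc}{\mathbf{c}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esslim}{ess\,lim}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A Mixed Problem without Non-Degeneracy Conditions]
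{A Mixed Boundary Value Problem for Anisotropic Degenerate Parabolic-Hyperbolic Equations without Non-Degeneracy Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{degenerate parabolic equations, zero-flux condition, Dirichlet condition, strong traces, kinetic formulation}
\subjclass{Primary: 35K65, 35L65; Secondary: 35K20}

\begin{abstract}
We study a degenerate parabolic-hyperbolic equation on a product domain, with a zero-flux condition on the part of the boundary tangent to the diffusion and a Dirichlet condition on the rest. Frid and Li proved that this problem is well posed when the symbol is non-degenerate and the diffusion matrix is comparable to a scalar one, and they left open whether non-degeneracy can be dropped. We remove both assumptions. We prove existence, uniqueness, $L^1$ contraction and convergence of the vanishing viscosity method for every $C^1$ flux satisfying the usual invariant region condition, every continuous nonnegative diffusion matrix, and time-dependent Dirichlet data that are continuous almost everywhere. We also prove a strong trace theorem with no non-degeneracy hypothesis, and uniqueness of measure-valued solutions.
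\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Let $\Om=\Om'\times\Om''\subset\R^{d'}\times\R^{d''}$, $d=d'+d''$, and write $x=(x',x'')$. For $T>0$ set
$$
Q=(0,T)\times\Om,\qquad \Gamma'=(0,T)\times\po\Om'\times\Om'',\qquad \Gamma''=(0,T)\times\Om'\times\po\Om''.
$$
The subject of this paper is the problem
\begin{align}
&u_t+\nabla\cdot\bff(u)=\nabla_{x''}\cdot(B'(u)\nabla_{x''}u)&&\text{in }Q,\label{e1.1}\\
&u(0,\cdot)=u_0&&\text{in }\Om,\label{e1.2}\\
&u=a_0&&\text{on }\Gamma'',\label{e1.3}\\
&\bff(u)\cdot\nu=0&&\text{on }\Gamma',\label{e1.4}
\end{align}
where $\nu$ is the outer unit normal. Solutions take values in a compact interval, which we normalize to be $[0,1]$. Our hypotheses are the following.
\begin{enumerate}
\item[(H1)] $\Om'$ and $\Om''$ are bounded open sets with Lipschitz boundaries, and $\Om''$ satisfies a uniform exterior ball condition. For instance, $\Om''$ may be convex or of class $C^{1,1}$.
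\item[(H2)] $\bff\in C^1([0,1];\R^d)$. The $d\times d$ matrix $A:=B'$ is continuous on $[0,1]$, symmetric and nonnegative, and $A_{ij}=0$ unless $i,j>d'$.
\item[(H3)] $f_i(0)=f_i(1)=0$ for $i\le d'$.
\item[(H4)] $u_0:\Om\to[0,1]$ is measurable, and $a_0:\Gamma''\to[0,1]$ is continuous at almost every point of $\Gamma''$.
\end{enumerate}
The cases $d'=0$ and $d''=0$ are allowed.

This problem was introduced by Frid and Li \cite{FL}. They proved existence and uniqueness for smooth domains and coefficients under (H3) and three further groups of assumptions. The first is the quantitative non-degeneracy condition of Tadmor and Tao \cite{TT}, which they use together with the property
\begin{equation}\label{e1.nd}
\Big|\Big\{\xi\,:\,\tau+\sum_{i\le d'}f_i'(\xi)\kappa_i=0,\ \ A(\xi)\kappa\cdot\kappa=0\Big\}\Big|=0\qquad\text{for all }(\tau,\kappa)\ne0.
\end{equation}
The second is that the diffusion is isotropic in $x''$ up to a constant: for some function $b$,
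\begin{equation}\label{e1.qi}
b'(\xi)^2|\kappa''|^2\le A(\xi)\kappa\cdot\kappa\le\Lambda\, b'(\xi)^2|\kappa''|^2.
\end{equation}
The third concerns $a_0$. It is independent of time and of class $C_0^2$, each $\sgn(a_0-k)$ has bounded variation, and $\nabla_{x''}b(a_0)=0$ unless $B$ is diagonal. Condition \eqref{e1.nd} excludes every diffusion that vanishes on an interval, as is typical in sedimentation models. When $d'\ge2$ it also excludes every flux with a fixed direction. Condition \eqref{e1.qi} excludes diffusions of intermediate rank. At the end of \cite[Section 1]{FL}, the removal of \eqref{e1.nd} is singled out as a difficult problem, because neither strong traces nor uniqueness of measure-valued solutions were available at $\Gamma'$ without it. We supply both, and we remove all three groups of assumptions.

Let us recall the related work. The entropy theory of Kruzhkov \cite{Kr} was extended to isotropic degenerate diffusion with homogeneous Dirichlet data by Carrillo \cite{Ca}, and to non-homogeneous data by Mascia, Porretta and Terracina \cite{MPT} and by Michel and Vovelle \cite{MV}. For anisotropic diffusion, Chen and Perthame \cite{CP} solved the Cauchy problem, Li and Wang \cite{LW} the homogeneous Dirichlet problem, and Kobayasi and Ohwa \cite{KO} a Dirichlet problem on a rectangle. See also \cite{BB} for a stationary quasi-isotropic problem on a half plane. Frid, Li, Marroquin, Nariyoshi and Zeng \cite{FLMNZ} extended \cite{FL} to stochastic equations with time-dependent Sobolev boundary data. They keep the non-degeneracy conditions and \eqref{e1.qi}, and take $B$ diagonal.

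For first order equations, the zero-flux problem was solved in \cite{BFK} by means of the strong traces of Vasseur \cite{Va}; see \cite{AS} for general boundary conditions, and \cite{AG} for isotropic diffusion. Panov \cite{Pa1} obtained strong traces of the normal flux without non-degeneracy. Non-degeneracy has also been removed in the related first order problem with discontinuous flux, by Bachmann and Vovelle \cite{BV} in one dimension and recently by Mitrovi\'c \cite{Mi} in several. For degenerate parabolic equations, Kwon \cite{Kw} studied boundary traces in the isotropic case, and traces at $t=0$ were obtained without non-degeneracy in \cite{AM,EM}.

To define solutions, let $\sigma=A^{1/2}$, $\sgn^+=1_{(0,\infty)}$, $\sgn^-=-1_{(-\infty,0)}$, and
$$
\NN=(0,T)\times\R^{d'}\times\Om'',\qquad \DD=(0,T)\times\Om'\times\R^{d''}.
$$
Lebesgue and surface measures are usually omitted from integrals.

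\begin{definition}\label{D:1.1}
A measurable function $u:Q\to[0,1]$ is an \emph{entropy solution} of \eqref{e1.1}--\eqref{e1.4} if the following hold.
\begin{enumerate}
\item[{\bf(i)}] (Regularity and chain rule) There is $w\in L^2_{\rm loc}(Q;\R^d)$ such that
$$\Div_x\int_0^u\psi(\xi)\sigma(\xi)\,d\xi=\psi(u)w\qquad\text{for all }\psi\in C([0,1]).$$
\item[{\bf(ii)}] (Entropy condition) For convex $\eta\in C^2$, $\bff_\eta'=\eta'\bff'$, $B_\eta'=\eta'A$, and $0\le\vp\in C_c^\infty(Q)$,
$$
\int_Q\{\eta(u)\vp_t+\bff_\eta(u)\cdot\nabla\vp+B_\eta(u):\nabla^2\vp\}\ge\int_Q\eta''(u)|w|^2\vp.
$$
\item[{\bf(iii)}] (Neumann condition) For all $\vp\in C_c^\infty(\NN)$,
$$\int_Q\{u\vp_t+\bff(u)\cdot\nabla\vp+(B(u)-B(0)):\nabla^2\vp\}=0.$$
\item[{\bf(iv)}] (Dirichlet condition) For either sign, if $U\subset\DD$ is open, $k\in[0,1]$, and $(a_0-k)^\pm=0$ a.e.\ on $U\cap\Gamma''$, then for $0\le\vp\in C_c^\infty(U)$,
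\begin{multline*}
\int_Q\sgn^\pm(u-k)\big\{(u-k)\vp_t+(\bff(u)-\bff(k))\cdot\nabla\vp\\+(B(u)-B(k)):\nabla^2\vp\big\}\ge0.
\end{multline*}
\item[{\bf(v)}] (Initial condition) $\esslim_{t\to0+}\|u(t)-u_0\|_{L^1(\Om)}=0$.
\end{enumerate}
\end{definition}

Conditions (i) and (ii) are those of \cite{CP}. Condition (iii) is the plain weak formulation used in \cite{FL}: no entropy inequality is imposed on $\Gamma'$. Condition (iv) is a local version of Carrillo's. Our main result is the following.

\begin{theorem}\label{T:1.1}
Assume {\rm(H1)--(H4)}. Then \eqref{e1.1}--\eqref{e1.4} has exactly one entropy solution. It is the limit in $L^1(Q)$ of the viscous approximations \eqref{e4.1}. If $u_1,u_2$ are the solutions with data $(u_{0,1},a_1)$, $(u_{0,2},a_2)$, and $a_1\le a_2$ a.e., then
\begin{equation}\label{e1.comp}
\int_\Om(u_1(t)-u_2(t))^+\le\int_\Om(u_{0,1}-u_{0,2})^+\qquad\text{for a.e. }t\in(0,T).
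\end{equation}
\end{theorem}

The second result is the trace theorem on which uniqueness rests. Write $X=(t,x)$. Near each point of $\Gamma'$, after a rigid motion of $x'$, the set $Q$ lies above a Lipschitz graph $S=\{x_1=\gamma(x_2,\dots,x_{d'})\}$. We call this a chart; see Section~\ref{S:2}.

\begin{theorem}\label{T:1.2}
Assume {\rm(H1)} and {\rm(H2)}. Let $u:Q\to[0,1]$ be measurable and satisfy, for all $k\in[0,1]$ and $0\le\vp\in C_c^\infty(Q)$,
\begin{equation}\label{e1.kr}
\int_Q\sgn(u-k)\big\{(u-k)\vp_t+(\bff(u)-\bff(k))\cdot\nabla\vp+(B(u)-B(k)):\nabla^2\vp\big\}\ge0.
\end{equation}
Then there is a measurable $u^\tau:\Gamma'\to[0,1]$ such that, in every chart of $\Gamma'$,
\begin{equation}\label{e1.tr}
\esslim_{s\to0+}\int_S\Big|\int_{u^\tau(X)}^{u(X+se_1)}|\bff'(\xi)\cdot\nu(X)|\,d\xi\Big|\,dS(X)=0.
\end{equation}
In particular, $\bff(u)\cdot\nu$ has the strong trace $\bff(u^\tau)\cdot\nu$. If, for a.e.\ $X\in S$, the function $\bff(\cdot)\cdot\nu(X)$ is constant on no interval, then $\esslim_{s\to0+}u(\cdot+se_1)=u^\tau$ in $L^1(S)$.
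\end{theorem}

The last hypothesis cannot be omitted. If $S$ lies in $\{x_1=0\}$ and $f_1$ is constant on an interval, every function of $x_1$ with values in that interval satisfies \eqref{e1.kr}.

\begin{remark}\label{R:1.1}
In \cite{FL} the Dirichlet condition is written in another form, which relies on \eqref{e1.qi} and on the regularity of $a_0$. The proof given there calls on non-degeneracy twice: for the compactness of the viscous approximations (Section 4, Step \#4), and for the strong vanishing of $\bff(u)\cdot\nu$ on $\Gamma'$ (at the start of the uniqueness proof in Section 5). Theorems~\ref{T:1.1} and~\ref{T:1.2} provide these two facts. Combined with the remaining arguments of \cite{FL}, they show that \cite[Theorem 1.1]{FL} holds without non-degeneracy with its own notion of solution as well. The two solutions coincide, being limits of the same approximations. Nothing below depends on this remark.
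\end{remark}

\begin{remark}
We do not treat noise, diffusion across $\Gamma'$, or arbitrary measurable $a_0$. In particular, the Sobolev classes of boundary data in \cite{MV,FLMNZ} are not in general contained in (H4), nor do they contain it.
\end{remark}

We now describe the proofs and their sources. We use the kinetic formulation of \cite{LPT,CP}, and we obtain compactness from uniqueness of measure-valued solutions, following DiPerna \cite{DP}. At $\Gamma'$, weak limits of viscous solutions satisfy a boundary entropy inequality of the type used in \cite{BFK,AG}. The main observation, Lemma~\ref{L:5.1}, is that this inequality, used only at the zeros of $\bff\cdot\nu$, already fixes the sign of the boundary term for two \emph{weak} traces. The nearest precedent we know is the one-dimensional interface argument of \cite{BV}. Theorem~\ref{T:1.2} serves to show that every entropy solution satisfies the same inequality. Its proof combines Vasseur's blow-up with Panov's ideas of lowering the dimension and of using $H$-measures indexed by the level $\xi$ \cite{Pa1,Pa2}; compare \cite{AM,EM}. Here the hyperbolic, parabolic and passive directions are chosen anew on each small interval of states.

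At $\Gamma''$ we use one-sided mollifiers, as in \cite{Ca,IV}, and we compare $a_0$ locally with constants, as Ammar, Wittbold and Carrillo \cite{AWC} do for conservation laws. This controls all levels $\xi$ except those near $a_0$. The remaining levels contribute little, because the singular second order term has the favorable sign when the boundary layer is concave. A sign of this kind is also exploited in \cite{MPT,FL}. Since $u$ is never compared with a non-constant extension of $a_0$, no structure is required of $A$.

Section~\ref{S:2} collects the kinetic tools. Section~\ref{S:3} proves Theorem~\ref{T:1.2}. Section~\ref{S:4} constructs a measure-valued solution. Section~\ref{S:5} proves the comparison principle and completes the proof of Theorem~\ref{T:1.1}.

\section{Kinetic pairs and weak traces}\label{S:2}

Extend $\bff'$ and $A$ to $\R$ by their values at the end points. Put $\bfv(\xi)=(1,\bff'(\xi))$ and
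$$
\LL=\bfv(\xi)\cdot\nabla_X-A(\xi):\nabla_x^2,\qquad \TT=\bfv(\xi)\cdot\nabla_X+A(\xi):\nabla_x^2,
$$
so that $-\TT$ is the formal adjoint of $\LL$. These operators are of first order in $x'$. Hence, by mollification, test functions may always be multiplied by Lipschitz functions of $x'$. We fix a smooth nondecreasing function $\omega$ with $\omega=0$ on $(-\infty,1]$ and $\omega=1$ on $[2,\infty)$.

A \emph{kinetic function} is a measurable $h:Q\times\R\to[0,1]$ that is nonincreasing in $\xi$, equal to $1$ for $\xi<0$, and equal to $0$ for $\xi>1$. Thus $-\po_\xi h$ is a Young measure. The basic example is $\chi_u=1_{\{u>\xi\}}$. Set
$$
E_h^+(k,\vp)=\int_Q\int_k^\infty h\,\TT\vp\,d\xi\,dX,\qquad
E_h^-(k,\vp)=\int_Q\int_{-\infty}^k(1-h)\,\TT\vp\,d\xi\,dX.
$$
For $h=\chi_u$ these are the integrals in Definition~\ref{D:1.1}(iv). By Fubini's theorem, each of the two formulas
\begin{equation}\label{e2.m}
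\langle m,\Phi\rangle=\int_\R E_h^\pm(k,\Phi(\cdot,k))\,dk
\end{equation}
defines a distribution on $Q\times\R$ with $\LL h=\po_\xi m$. The first vanishes for $\xi>1$ and the second for $\xi<0$. For $\vp\in C_c^\infty(Q)$ we have $E_h^+(k,\vp)-E_h^-(k,\vp)=E_h^+(0,\vp)$. Therefore $\LL h=\po_\xi m$ holds with some $m$ supported in $Q\times[0,1]$ if and only if $E_h^+(0,\cdot)=0$ on $C_c^\infty(Q)$. In that case $m$ is given by \eqref{e2.m} with either sign.

We write the parabolic dissipation of \cite{CP} in a linear form, which is preserved by weak limits and by convolution.

\begin{definition}\label{D:2.1}
Let $O\subset\R^{1+d}$ be open and let $J$ be an open interval. A measurable $h:O\times J\to[0,1]$ and a Radon measure $m\ge0$ form a \emph{kinetic pair} in $O\times J$ if, in the sense of distributions, $\LL h=\po_\xi m$ and
\begin{equation}\label{e2.diss}
m-2e\cdot\sigma(\xi)\nabla_xh-|e|^2\po_\xi h\ge0\qquad\text{for all }e\in\R^d.
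\end{equation}
\end{definition}

\begin{lemma}\label{L:2.1}
Let $(h_i,m_i)$, $i=1,2$, be obtained from kinetic pairs by convolution in $X$ with smooth compactly supported probability densities, not necessarily the same. At every $X$ where both are defined, and for $0\le\psi\in C_c^\infty(J)$,
$$
\int\psi\,\LL\big(h_1(1-h_2)\big)\,d\xi\le\int(\psi')^-\,dm_1(X,\cdot)+\int(\psi')^+\,dm_2(X,\cdot).
$$
\end{lemma}

\begin{proof}
With $q_i=\sigma\nabla_xh_i$ we have
$$
\LL(h_1(1-h_2))=(1-h_2)\LL h_1-h_1\LL h_2+2q_1\cdot q_2.
$$
Fix $X$. The functions $h_i$, $q_i$ and $\LL h_i=\po_\xi m_i$ are bounded in $\xi$. Denote their mollifications in $\xi$ by a tilde, and put $\tilde n_i=-\po_\xi\tilde h_i$. By \eqref{e2.diss}, $\tilde m_i,\tilde n_i\ge0$ and $|\tilde q_i|^2\le\tilde m_i\tilde n_i$. Hence $2\tilde q_1\cdot\tilde q_2\le\tilde m_1\tilde n_2+\tilde m_2\tilde n_1$, which gives
$$
(1-\tilde h_2)\po_\xi\tilde m_1-\tilde h_1\po_\xi\tilde m_2+2\tilde q_1\cdot\tilde q_2\le\po_\xi\big[(1-\tilde h_2)\tilde m_1-\tilde h_1\tilde m_2\big].
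$$
Multiply by $\psi$, integrate by parts on the right, use $0\le\tilde h_i\le1$, and remove the mollification.
\end{proof}

A \emph{chart} consists of an open box $U=\{|x_1|<r\}\times U_0\subset\R^{1+d}$ and a Lipschitz function $\gamma(x_2,\dots,x_{d'})$ with $\sup|\gamma|<r$, in coordinates where $x'$ has undergone a rigid motion. We write
$$
D=U\cap\{x_1>\gamma\},\qquad S=U\cap\{x_1=\gamma\},\qquad g(X,\xi)=\bff(\xi)\cdot\nu(X),\qquad g'=\po_\xi g,
$$
where $\nu$ is the outer normal of $D$ on $S$. It is a chart \emph{of $\Gamma'$} if $\bar U\subset\NN$ and $D=U\cap Q$. Charts of $\Gamma''$ are defined in the same way, with $x''$ in place of $x'$ and $\bar U\subset\DD$.

In a chart, fix a smooth probability density $\varrho$ with compact support in the open cone $\{y_1>(1+\operatorname{Lip}\gamma)|Y-y_1e_1|\}$, and set
\begin{equation}\label{e2.moll}
h^\ve(X,\xi)=\int h(X+\ve Y,\xi)\varrho(Y)\,dY.
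\end{equation}
Define $m^\ve$ likewise. For compact $K\subset U$ and small $\ve>0$, these are defined on a neighborhood of $K\cap\bar D$ and involve only values taken in $D$. If $I$ is an interval, $|m|(D\times I)<\infty$, and $\Phi$ is bounded, continuous and zero outside $K\times I$, dominated convergence gives
\begin{equation}\label{e2.mconv}
\int_D\int\Phi\,dm^\ve(X,\cdot)\,dX\to\int_{D\times I}\Phi\,dm.
\end{equation}

The next lemma is a variant of the weak trace results in \cite{Va,FL}.

\begin{lemma}\label{L:2.2}
In a chart, let $h:D\times(0,1)\to[0,1]$ be measurable and nonincreasing in $\xi$, with $\LL h=\po_\xi m$ for a finite signed measure $m$ on $D\times(0,1)$. There is $\bar h:S\times(0,1)\to[0,1]$, nonincreasing in $\xi$, such that
\begin{equation}\label{e2.green}
\int_D\int_0^1h\,\TT\Phi-\int_{D\times(0,1)}\po_\xi\Phi\,dm=\int_S\int_0^1g'\bar h\,\Phi
\end{equation}
for all $\Phi\in C_c^\infty(U\times(0,1))$. Moreover, in the weak-$*$ sense,
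\begin{equation}\label{e2.weak}
\esslim_{s\to0+}g'h(\cdot+se_1,\cdot)=g'\bar h,\qquad\lim_{\ve\to0+}g'h^\ve=g'\bar h.
\end{equation}
The first limit holds in $L^\infty(S\times(0,1))$, and the second in $L^\infty(K\times(0,1))$ for compact $K\subset S$.
\end{lemma}

\begin{proof}
Test the equation with $\Phi\,\vartheta(x_1-\gamma)$, where $\vartheta$ approximates $1_{(s,\infty)}$. For small $s$ outside a null set, which by separability can be taken independent of $\Phi$, we get
$$
\int_{D_s}\int_0^1h\,\TT\Phi-\int_{D_s\times(0,1)}\po_\xi\Phi\,dm=\int_S\int_0^1g'(X,\xi)\,(h\Phi)(X+se_1,\xi),
$$
where $D_s=D\cap\{x_1>\gamma+s\}$. Any weak-$*$ limit point $\bar h$ of $h(\cdot+se_1,\cdot)$ along such $s\to0$ is nonincreasing in $\xi$ and satisfies \eqref{e2.green}. Since \eqref{e2.green} determines $g'\bar h$, the first limit follows. By the divergence theorem, \eqref{e2.green} also holds for $h^\ve$ and $m^\ve$, with $h^\ve|_S$ in place of $\bar h$. The second limit then follows from \eqref{e2.mconv}.
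\end{proof}

\begin{lemma}\label{L:2.3}
Let $h$ be a kinetic function with $\LL h=\po_\xi m$, where $m\ge0$ is supported in $Q\times[0,1]$. Then Lemma~\ref{L:2.2} applies in every chart of $\Gamma'$. With $\omega_\delta=1-\omega((x_1-\gamma)/\delta)$, we have
\begin{equation}\label{e2.flux}
\lim_{\delta\to0}E_h^+(k,\vp\omega_\delta)=\int_S\vp\int_k^1g'\bar h\,d\xi\qquad\text{for }\vp\in C_c^\infty(U),\ k\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Take $\zeta_n\in C_c^\infty(\Om';[0,1])$ with $\zeta_n\to1$ pointwise and $\|\nabla\zeta_n\|_{L^1}\le C$. For $0\le\vp\in C_c^\infty(\NN)$, formula \eqref{e2.m} bounds $\int\vp\zeta_n\,dm$ uniformly in $n$. By Fatou's lemma $m(D\times\R)<\infty$. Finally,
$$\nabla\omega_\delta=\delta^{-1}\omega'((x_1-\gamma)/\delta)\,(1+|\nabla\gamma|^2)^{1/2}\,\nu,$$
so \eqref{e2.flux} follows from the first limit in \eqref{e2.weak}.
\end{proof}

The following is our notion of measure-valued solution.

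\begin{definition}\label{D:2.2}
A kinetic function $h$ is a \emph{generalized solution} of \eqref{e1.1}--\eqref{e1.4} if:
\begin{enumerate}
\item[(a)] $(h,m)$ is a kinetic pair in $Q\times\R$ for some $m$ supported in $Q\times[0,1]$;
\item[(b)] for $0\le\vp\in C_c^\infty(\NN)$ and $k\in[0,1]$,
$$E_h^+(0,\vp)=0,\qquad E_h^+(k,\vp)\ge-\int_{\Gamma'}|g(X,k)|\,\vp;$$
\item[(c)] $E_h^\pm(k,\vp)\ge0$ for all $k$ and $\vp$ as in Definition~\ref{D:1.1}(iv);
\item[(d)] $\esslim_{t\to0+}\|h(t)-\chi_{u_0}\|_{L^1(\Om\times\R)}=0$.
\end{enumerate}
\end{definition}

\section{Strong trace property}\label{S:3}

We must show that the weak trace of $\chi_u$ takes only the values $0$ and $1$ where $g'\neq0$. Suppose it takes intermediate values on an interval of states. We shrink this interval until the directions in which the equation acts stop changing, and we freeze the other variables. A blow-up then produces functions with values in $\{0,1\}$ that converge weakly to an intermediate constant. Their oscillations must have a frequency at which the symbol vanishes on a whole subinterval, and the choice of the interval forbids this. We first treat $C^1$ graphs. Allowing signed measures will let us pass to Lipschitz graphs afterwards.

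\begin{theorem}\label{T:3.1}
In Lemma~\ref{L:2.2}, assume that $\gamma\in C^1$ and $h=\chi_u$ for some $u:D\to[0,1]$. Then $g'\bar h(1-\bar h)=0$ a.e.\ in $S\times(0,1)$.
\end{theorem}

\begin{proof}
We argue by contradiction, in five steps.

\medskip
Step \#1. (Choice of the interval) For a nonempty open interval $J\subset(0,1)$, define subspaces of $\R^{1+d}$ by
$$
V(J)=\sum_{\xi\in J}\operatorname{Range}A(\xi),\qquad W(J)=V(J)+\operatorname{span}\{\bfv(\xi):\xi\in J\}.
$$
Here $V(J)$ lies in the space of the $x''$ variables. Call $J$ \emph{stable} if all its nonempty open subintervals have the same $V$ and $W$. Every interval contains a stable one with rational end points: minimize $\dim V+\dim W$ over subintervals.

For a.e.\ $X$, the set $\{\xi:0<\bar h(X,\xi)<1\}$ is an interval, and $g'(X,\cdot)$ is continuous. So, if the theorem fails, there are a stable $J$ and a set $F\subset S$ of positive measure such that
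\begin{equation}\label{e3.bad}
0<\bar h<1\quad\text{and}\quad g'\ne0\qquad\text{on }F\times J.
\end{equation}
From now on $\xi\in J$, $V=V(J)$, $W=W(J)$, and $V_1=W\cap V^\perp$.

\medskip
Step \#2. (Slicing) Choose $X_0\in F$ such that every neighborhood of $X_0$ meets $F$ in positive measure. We have $\nu(X_0)\perp V$ and $\bfv(\xi)\cdot\nu(X_0)\ne0$. So the projection of $-\nu(X_0)$ on $V_1$ is nonzero; let it be the direction of the $s$-axis. Complete this to orthonormal coordinates
$$(s,y)\in V_1,\qquad z\in V,\qquad p\in W^\perp.$$
Groups of variables of dimension zero are simply omitted. In these coordinates $\bfv=(v_s,v_y,v_z,0)$, and $A:\nabla^2$ involves only $z$. The set $\{x_1>\gamma\}$ is invariant under translations by $V$. By the implicit function theorem it is given near $X_0$ by $s>\gamma^*(y,p)$, with $\gamma^*\in C^1$.

Put $r=s-\gamma^*(y,p)$ and $c=v_s(\xi)-v_y(\xi)\cdot\nabla_y\gamma^*(y,p)$. Then $g'\,dS=-c\,dy\,dz\,dp$. For $\Phi$ supported in a small box around $X_0$ times $J$, \eqref{e2.green} becomes
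\begin{equation}\label{e3.flat}
\int_{r>0}h\,\{c\,\po_r\Phi+v_y\cdot\nabla_y\Phi+v_z\cdot\nabla_z\Phi+A:\nabla_z^2\Phi\}+\int_{r=0}c\,\bar h\,\Phi=\int_{r>0}\po_\xi\Phi\,dm.
\end{equation}
The change of variables is legitimate by mollification, since it is $C^1$ and commutes with translations in $z$.

No derivative in $p$ occurs in \eqref{e3.flat}. Disintegrate $m=\int m_p\,d\lambda(p)$, where $\lambda$ is the projection of $|m|$. Take $\Phi=\Phi_0(r,y,z,\xi)\Phi_1(p)$, with $\Phi_0$ in a countable dense set. Then \eqref{e3.flat} is an identity between measures in $p$, and we compare their absolutely continuous parts. It follows that, for Lebesgue a.e.\ $p$, \eqref{e3.flat} holds in the variables $(r,y,z,\xi)$ alone, with the finite measure $\frac{d\lambda}{dp}(p)\,m_p$ on $\{r>0\}$. Fix such a $p$ for which the slice $F_p$ has positive measure. We drop $p$ from the notation and call this measure $m$ again.

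\medskip
Step \#3. (Blow-up) Let $q=\dim V_1-1+\frac12\dim V$. For each $R$, consider the following functions of $(y_0,z_0)$:
\begin{gather*}
\ve^{-q}\,|m|\big(\{0<r<R\ve,\ |y-y_0|<R\ve,\ |z-z_0|<R\ve^{1/2}\}\times J\big),\\
\int_J\int_{|y|,|z|<R}|\bar h(y_0+\ve y,z_0+\ve^{1/2}z,\xi)-\bar h(y_0,z_0,\xi)|\,dy\,dz\,d\xi.
\end{gather*}
Both tend to $0$ in $L^1_{\rm loc}$ as $\ve\to0$. For the first, the integral is at most $C_R|m|(\{0<r<R\ve\})$. For the second, use the continuity of translations. Hence there are $\ve_j\to0$ and $(y_0,z_0)\in F_p$ at which both tend to $0$ for every $R$. Set $Y=(r,y,z)$ and
\begin{gather*}
h_j(Y,\xi)=h(\ve_jr,\,y_0+\ve_jy,\,z_0+\ve_j^{1/2}z,\,\xi),\qquad \ell(\xi)=\bar h(y_0,z_0,\xi),\\
c_j=c(y_0+\ve_jy,\xi),\qquad c_0=c(y_0,\xi),\qquad \bfc(\xi)=(c_0(\xi),v_y(\xi)),\\
\LL_0=\bfc(\xi)\cdot\nabla_{r,y}-A(\xi):\nabla_z^2.
\end{gather*}
By \eqref{e3.bad}, $0<\ell<1$ and $c_0\ne0$ on $J$. Also, $c_j\to c_0$ locally uniformly. Rescaling \eqref{e3.flat} gives, in $\{r>0\}$,
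\begin{equation}\label{e3.resc}
\LL_0h_j=\po_\xi m_j+\po_r((c_0-c_j)h_j)-\ve_j^{1/2}\Div_z(v_zh_j).
\end{equation}
Here $m_j$ is $\ve_j^{-q}$ times the image of $m$, so $|m_j|\to0$ on bounded sets.

Let $h_\infty$ be a weak-$*$ limit point of $h_j$, and let $k=(h_\infty-\ell)1_{\{r>0\}}$. Passing to the limit in the rescaled form of \eqref{e3.flat}, boundary term included, we find that $\LL_0k=0$ in the whole space for a.e.\ $\xi$. Let $\kappa=(\kappa',\kappa'')$ be dual to $((r,y),z)$. The symbol of $\LL_0$ is
$$
l(\kappa,\xi)=i\,\bfc(\xi)\cdot\kappa'+A(\xi)\kappa''\cdot\kappa''.
$$
So the Fourier transform of $k(\cdot,\xi)$ is supported in $\{\bfc(\xi)\cdot\kappa'=0\}$. A bounded function with this property is constant in the direction $(\bfc(\xi),0)$. Indeed, testing it in the transverse variables gives a bounded function of one variable with spectrum in $\{0\}$, that is, a bounded polynomial. Since $c_0\ne0$ and $k=0$ for $r<0$, we get $k=0$. Thus $h_j\wto\ell$ in $\{r>0\}\times J$. By monotonicity in $\xi$, $h_j(\cdot,\xi)\wto\ell(\xi)$ at every continuity point $\xi$ of $\ell$.

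Fix a real $\phi\in C_c^\infty(\{r>0\})$ with $\|\phi\|_2=1$, and let $k_j(\xi)=\phi\,(h_j(\cdot,\xi)-\ell(\xi))$. Both $h_j(\cdot,\xi)$ and $|h_j(\cdot,\xi)-h_j(\cdot,\xi')|$ take values in $\{0,1\}$. Therefore, at continuity points of $\ell$,
\begin{equation}\label{e3.l2}
\begin{gathered}
k_j(\xi)\wto0,\qquad \lim_j\|k_j(\xi)\|_2^2=\ell(\xi)(1-\ell(\xi))>0,\\
\lim_j\|k_j(\xi)-k_j(\xi')\|_2^2\le|\ell(\xi)-\ell(\xi')|.
\end{gathered}
\end{equation}

\medskip
Step \#4. (Localization) Let $N(\kappa)=(|\kappa'|^2+|\kappa''|^4)^{1/2}$. We claim that, at every continuity point $\xi_1$ of $\ell$,
\begin{equation}\label{e3.loc}
(1+N^2)^{-1/2}\,l(\cdot,\xi_1)\,\widehat{k_j(\xi_1)}\to0\quad\text{in }L^2.
\end{equation}
For $\psi\in C_c^\infty(J)$ let $T_j=\int\psi(\xi)\LL_0k_j(\xi)\,d\xi$. By \eqref{e3.resc} and the Leibniz rule,
$$
T_j=\mu_j+\po_rR_j^0+\Div_zR_j^1+R_j^2.
$$
Here all terms are supported in $\supp\phi$, the measures $\mu_j$ tend to $0$ in total variation, $R_j^0\to0$ in $L^2$, and $R_j^1,R_j^2\wto0$ in $L^2$. Consider the Hilbert norm $\|T\|_*=\|(1+N^2)^{-1/2}\hat T\|_2$. Since $|l|\le CN$, we have $\|T_j\|_*\le C$. The transforms of $R_j^1,R_j^2$ tend to $0$ in $L^2_{\rm loc}$, and $(1+|\kappa''|)/(1+N)\to0$ at infinity. Hence $\|T_j-\mu_j\|_*\to0$.

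The multiplier $(1+N^2)^{-1}$ is convolution with $G=\int_0^\infty e^{-\tau}G_\tau\,d\tau$, where $G_\tau$ is the kernel of $e^{-\tau N^2}$. The function $G_1$ is in the Schwartz class, and scaling gives
$$\|\nabla_{r,y}G_\tau\|_1+\|\nabla_z^2G_\tau\|_1=C\tau^{-1/2}.$$
So $\LL_0G$ is bounded in $L^1$ uniformly in $\xi$, and the functions $G*T_j=\int\psi\,(\LL_0G)*k_j\,d\xi$ are continuous and uniformly bounded. Consequently
$$
\|T_j\|_*^2=(T_j-\mu_j,T_j)_*+\int G*T_j\,d\mu_j\to0.
$$
Now take $\psi\ge0$ with integral $1$. By \eqref{e3.l2}, the upper limit of the norm in \eqref{e3.loc} is at most
$$
C\int\psi(\xi)\big\{|\bfc(\xi)-\bfc(\xi_1)|+|A(\xi)-A(\xi_1)|+|\ell(\xi)-\ell(\xi_1)|^{1/2}\big\}\,d\xi.
$$
Letting $\psi$ concentrate at $\xi_1$ proves the claim.

\medskip
Step \#5. (Contradiction) Let $\Sigma=\{N=1\}$ and $\pi(\kappa)=(\kappa'/N,\kappa''/N^{1/2})\in\Sigma$, so that $l(\pi(\kappa),\xi)=l(\kappa,\xi)/N$. Fix a countable dense set $\mathcal C\subset J$ of continuity points of $\ell$. Along a subsequence, for every $\xi\in\mathcal C$, the image of $|\widehat{k_j(\xi)}|^2d\kappa$ under $\pi$ converges weakly to a measure $\mu^\xi$ on the compact set $\Sigma$. By \eqref{e3.l2}, $\mu^\xi\ne0$ and, in total variation,
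$$
\|\mu^\xi-\mu^{\xi'}\|\le2|\ell(\xi)-\ell(\xi')|^{1/2}.
$$
Since $\widehat{k_j(\xi)}\to0$ in $L^2_{\rm loc}$, \eqref{e3.loc} shows that $\mu^\xi$ is carried by the linear space
$$
Z_\xi=\{\kappa:\bfc(\xi)\cdot\kappa'=0,\ A(\xi)\kappa''=0\}.
$$
Fix $\xi_0\in\mathcal C$ and put $\mu=\mu^{\xi_0}$. Then $\mu(\Sigma\setminus Z_\xi)\to0$ as $\xi\to\xi_0$ in $\mathcal C$.

Let $L\ne\{0\}$ be the span of $\supp\mu$. There is $\alpha>0$ such that $\int(e\cdot\kappa)^2d\mu\ge\alpha$ for all unit vectors $e\in L$. If $L\not\subset Z_\xi$, choose such an $e$ orthogonal to $L\cap Z_\xi$. As $|\kappa|^2\le2$ on $\Sigma$, this gives $\alpha\le2\mu(\Sigma\setminus Z_\xi)$. Hence $L\subset Z_\xi$ for all $\xi\in\mathcal C$ near $\xi_0$ and, by continuity, for all $\xi$ in an open interval $J'\subset J$.

By stability, the ranges of $A(\xi)$, $\xi\in J'$, span $V$, and the vectors $(v_s,v_y)(\xi)$, $\xi\in J'$, span $V_1$. The vectors $\bfc(\xi)$ are the images of the latter under a fixed invertible linear map. So $\bigcap_{\xi\in J'}Z_\xi=\{0\}$, which contradicts $L\ne\{0\}$.
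\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1.2}]
Let $h=\chi_u$. Taking $k=0$ and $k=1$ in \eqref{e1.kr} gives $E_h^+(0,\cdot)=0$ on $C_c^\infty(Q)$. Then \eqref{e1.kr} says that the distribution \eqref{e2.m} is nonnegative. By Lemma~\ref{L:2.3}, $h$ has a weak trace $\bar h$ in each chart of $\Gamma'$.

Let $H=\chi_{u1_D}$ on $U\times(0,1)$. By \eqref{e2.green}, $\LL H=\po_\xi\tilde m$ in $U\times(0,1)$, with the finite signed measure
$$
\tilde m=m+\Big(\int_\xi^1g'\bar h\Big)\,dS\,d\xi.
$$
There is a $C^1$ function $\gamma_1$ with $\gamma_1=\gamma$ and $\nabla\gamma_1=\nabla\gamma$ outside a set of arbitrarily small measure \cite[Section 6.6.1]{EG}. After a smooth truncation, $\sup|\gamma_1|<r$. Apply Theorem~\ref{T:3.1} to $H$ in the chart $(U,\gamma_1)$, and call its weak trace $\bar H$. Where the two graphs and their normals agree, the first limit in \eqref{e2.weak} gives $g'\bar H=g'\bar h$. Thus $g'\bar h(1-\bar h)=0$ a.e.\ in $S\times(0,1)$.

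Put $u^\tau=\int_0^1\bar h\,d\xi$. By monotonicity, $\bar h=\chi_{u^\tau}$ a.e.\ on the set where $\bar h\in\{0,1\}$. Hence
\begin{equation}\label{e3.chi}
g'\bar h=g'\chi_{u^\tau}.
\end{equation}
By \eqref{e2.green}, $g'\bar h$ does not depend on the chart. Using a countable cover, we can therefore choose one $u^\tau$ on $\Gamma'$ that satisfies \eqref{e3.chi} in all charts. Testing the first limit in \eqref{e2.weak} with $\sgn(g')(1-2\chi_{u^\tau})$ gives \eqref{e1.tr}. Under the last hypothesis of the theorem, $\xi\mapsto\int_0^\xi|g'|$ is strictly increasing for a.e.\ $X$. Then \eqref{e1.tr} implies convergence in measure, and hence in $L^1(S)$.
\end{proof}

We can now connect the two notions of solution.

\begin{lemma}\label{L:3.1}
A measurable $u:Q\to[0,1]$ is an entropy solution if and only if $h=\chi_u$ is a generalized solution.
\end{lemma}

\begin{proof}
Conditions (iv) and (v) are the same as (c) and (d). By (H3), condition (iii) is the identity $E_h^+(0,\cdot)=0$ in (b). Assume this identity, and define $m$ by \eqref{e2.m}. Let $n=-\po_\xi h=\delta_{u(X)}(d\xi)\,dX$. Then (i) says that $\sigma\nabla_xh=wn$. The left side in (ii) equals $\int_0^1\eta''(k)E_h^+(k,\vp)\,dk$, so (ii) says that $m\ge|w|^2n$. If both hold, the left side of \eqref{e2.diss} is at least $|w-e|^2n$, and (a) follows.

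Conversely, assume (a). By \eqref{e2.diss}, $q=\sigma\nabla_xh$ is a Radon measure. Using \eqref{e2.diss} for rational $e$, we see that the densities of $q,m,n$ with respect to $|q|+m+n$ satisfy $|\dot q|^2\le\dot m\dot n$. So $q=wn$ with $|w|^2n\le m$. As $n$ is carried by the graph of $u$, we may regard $w$ as a function of $X$. This gives (i) and (ii).

It remains to prove the inequality in (b) for an entropy solution. By a partition of unity we may assume that $\vp$ is supported in a chart of $\Gamma'$. Condition (ii) implies \eqref{e1.kr}, so \eqref{e3.chi} holds. By \eqref{e2.flux} with $k=0$, we have $g(X,u^\tau(X))=0$ a.e. Moreover, $E_h^+(k,\vp(1-\omega_\delta))\ge0$ by (ii). Therefore
$$
E_h^+(k,\vp)\ge\int_S\vp\,1_{\{u^\tau>k\}}\big(g(X,u^\tau)-g(X,k)\big)\ge-\int_S|g(X,k)|\,\vp.
$$
This is the required inequality.
\end{proof}

\section{Existence of a generalized solution to \eqref{e1.1}--\eqref{e1.4}}\label{S:4}

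For $\ve>0$, let $a_\ve:\bar Q\to[0,1]$ be a Lipschitz extension of the local average
$$
X\mapsto\frac{\int_{\Gamma''}(\ve-|X-Y|)^+a_0(Y)\,dS(Y)}{\int_{\Gamma''}(\ve-|X-Y|)^+\,dS(Y)},\qquad X\in\overline{\Gamma''}.
$$
If $a_0$ is Lipschitz, one may extend $a_0$ itself instead. The only property we use is this: if $(a_0-k)^\pm=0$ a.e.\ on $U\cap\Gamma''$ and $K\subset U$ is compact, then $(a_\ve-k)^\pm=0$ on $K\cap\Gamma''$ for small $\ve$. The viscous problem is
\begin{equation}\label{e4.1}
\begin{gathered}
u^\ve_t+\nabla\cdot\bff(u^\ve)=\nabla\cdot\big((A(u^\ve)+\ve I)\nabla u^\ve\big)\ \text{ in }Q,\qquad u^\ve(0)=u_0,\\
u^\ve=a_\ve\ \text{ on }\Gamma'',\qquad(\bff(u^\ve)-\ve\nabla u^\ve)\cdot\nu=0\ \text{ on }\Gamma'.
\end{gathered}
\end{equation}
Let $\mathcal V$ be the space of functions in $H^1(\Om)$ that vanish on $\Om'\times\po\Om''$. A weak solution satisfies $u^\ve-a_\ve\in L^2(0,T;\mathcal V)$, $u_t^\ve\in L^2(0,T;\mathcal V^*)$, $u^\ve(0)=u_0$, and, for a.e.\ $t$,
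\begin{equation}\label{e4.2}
\langle u_t^\ve,\phi\rangle+\int_\Om\big((A(u^\ve)+\ve I)\nabla u^\ve-\bff(u^\ve)\big)\cdot\nabla\phi=0\qquad\text{for all }\phi\in\mathcal V.
\end{equation}

\begin{theorem}\label{T:4.1}
Problem \eqref{e4.1} has a weak solution with values in $[0,1]$. For any choice of such solutions, every weak-$*$ limit point of $\chi_{u^\ve}$ as $\ve\to0$ is a generalized solution of \eqref{e1.1}--\eqref{e1.4}.
\end{theorem}

\begin{proof}
Step \#1. (The viscous problem) In this step only, extend $\bff$ itself, and $A$, by constants outside $[0,1]$. Given $v\in L^2(Q)$, replace $A(u^\ve),\bff(u^\ve)$ in \eqref{e4.2} by $A(v),\bff(v)$. This linear problem has a unique solution. It is bounded in $L^2(0,T;H^1)\cap H^1(0,T;\mathcal V^*)$ independently of $v$. The solution map has relatively compact range in $L^2(Q)$ by the Aubin--Lions lemma, and it is continuous by uniqueness for the linear problem. Schauder's theorem gives a weak solution $u^\ve$.

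Suppose that $\eta'$ is Lipschitz, $\vp\in C_c^\infty([0,T)\times\R^d)$, and $\eta'(a_\ve)\vp=0$ on $\Gamma''$. Then $\eta'(u^\ve)\vp\in L^2(0,T;\mathcal V)$. Approximating $u^\ve-a_\ve$ by functions in $C^1([0,T];\mathcal V)$ gives
$$
\int_0^T\langle u^\ve_t,\eta'(u^\ve)\vp\rangle=-\int_Q\eta(u^\ve)\vp_t-\int_\Om\eta(u_0)\vp(0).
$$
Take $\eta'(u)=(u-1)^+$ and $\vp=\vp(t)$ on $\bar\Om$. The convective term in \eqref{e4.2} is then a multiple of $\int_{\po\Om}(u^\ve-1)^+\bff(1)\cdot\nu$, which vanishes by (H3) and the Dirichlet condition. Hence $u^\ve\le1$. In the same way $u^\ve\ge0$.

\medskip
Step \#2. (Entropy identity) Let $c\in\{0,1\}$ and $\eta\in C^2$. Normalize $\eta,\bff_\eta,B_\eta$ to vanish at $c$. Let $\vp\in C_c^\infty([0,T)\times\R^d)$, and assume that at each $X\in\Gamma''\cap\supp\vp$ the function $\eta'$ vanishes on the closed interval between $c$ and $a_\ve(X)$. Put
$$
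m_\ve=\big(|\sigma(u^\ve)\nabla u^\ve|^2+\ve|\nabla u^\ve|^2\big)\,\delta_{u^\ve(X)}(d\xi)\,dX.
$$
We claim that
\begin{multline}\label{e4.3}
\int_Q\{\eta(u^\ve)\vp_t+\bff_\eta(u^\ve)\cdot\nabla\vp+B_\eta(u^\ve):\nabla^2\vp\}+\int_\Om\eta(u_0)\vp(0)\\
=\int\eta''\vp\,dm_\ve-\int_{\Gamma'}\vp\int_c^{u^\ve}\eta''(\xi)g(X,\xi)\,d\xi+O(\ve).
\end{multline}
Indeed, use $\phi=\eta'(u^\ve)\vp$ in \eqref{e4.2}. With $\mathbf G=\eta'\bff-\bff_\eta$ we have $\mathbf G'=\eta''\bff$, and so
$$
\bff(u^\ve)\cdot\nabla\phi=\bff_\eta(u^\ve)\cdot\nabla\vp+\Div(\vp\,\mathbf G(u^\ve)).
$$
On $\Gamma''$, $\vp\,\mathbf G(u^\ve)=0$. On $\Gamma'$, $\mathbf G(u^\ve)\cdot\nu=\int_c^{u^\ve}\eta''g$, because $g(X,c)=0$. Next, integrate by parts in the term $\eta'(u^\ve)A(u^\ve)\nabla u^\ve\cdot\nabla\vp=\Div B_\eta(u^\ve)\cdot\nabla\vp$. No boundary term appears, since $B_\eta\nu=0$ on $\Gamma'$ and $B_\eta(u^\ve)=0$ on $\Gamma''\cap\supp\vp$. Finally, $\ve\int_Q\nabla\eta(u^\ve)\cdot\nabla\vp=O(\ve)$, by one more integration by parts and the boundedness of $u^\ve$. This proves \eqref{e4.3}.

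\medskip
Step \#3. (Conditions (a), (b), (c)) Let $\chi_{u^\ve}\wto h$ along a sequence. Then $h$ is a kinetic function. By \eqref{e4.3} with $\eta=u^2$, the measures $m_\ve$ are locally bounded in $Q\times\R$. So we may assume that $m_\ve\wto m$, with $m$ supported in $Q\times[0,1]$. The first integral in \eqref{e4.3} tends to
$$
\int_Q\int_0^1\eta'\,h\,\TT\vp\quad\text{if }c=0,\qquad\qquad-\int_Q\int_0^1\eta'\,(1-h)\,\TT\vp\quad\text{if }c=1.
$$
Taking $\vp\in C_c^\infty(Q)$ gives $\LL h=\po_\xi m$. By the chain rule in $H^1$,
$$\sigma\nabla_x\chi_{u^\ve}=\sigma(u^\ve)\nabla u^\ve\,\delta_{u^\ve}(d\xi)\,dX.$$
Thus \eqref{e2.diss} holds for $(\chi_{u^\ve},m_\ve)$, and it passes to the limit. This proves (a).

For (b), take $c=0$ and $0\le\vp\in C_c^\infty(\NN)$. The choice $\eta=u$ gives $E_h^+(0,\vp)=0$. For convex $\eta$ we get
$$
\int_Q\int_0^1\eta'h\,\TT\vp\ge-\int_{\Gamma'}\vp\int_0^1\eta''|g|\,d\xi,
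$$
and we let $\eta$ run through mollifications of $(\cdot-k)^+$.

For (c) with the plus sign, take $c=0$ and convex approximations of $(\cdot-k)^+$ that vanish on $[0,k]$. For the minus sign, take $c=1$ and convex approximations of $(\cdot-k)^-$ that vanish on $[k,1]$. These are admissible in \eqref{e4.3} for small $\ve$, and $\vp=0$ on $\Gamma'$.

\medskip
Step \#4. (Condition (d)) Let $M_1=\int_0^1h\,d\xi$ and $M_2=\int_0^12\xi h\,d\xi$. Pass to the limit in \eqref{e4.3} with $\eta=u$ or $\eta=u^2$, and $\vp=\theta(t)\phi(x)$, where $0\le\phi\in C_c^\infty(\Om)$. Letting $\theta\to1_{[0,t]}$ gives, for a.e.\ $t$,
$$
\Big|\int_\Om(M_1(t)-u_0)\phi\Big|\le C_\phi t,\qquad\int_\Om(M_2(t)-u_0^2)\phi\le C_\phi t.
$$
By boundedness and density, as $t\to0$ outside a null set, $M_1(t)\wto u_0$ and $\limsup\int_\Om M_2(t)\le\int_\Om u_0^2$. Hence
$$
2\int_\Om\int_0^1|\xi-u_0|\,|h(t)-\chi_{u_0}|=\int_\Om\{M_2(t)-u_0^2-2u_0(M_1(t)-u_0)\}\to0.
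$$
Since $|h-\chi_{u_0}|\le1$, this implies (d).
\end{proof}

\section{Uniqueness of solution to \eqref{e1.1}--\eqref{e1.4}}\label{S:5}

Throughout this section $h_1,h_2$ are generalized solutions, with measures $m_1,m_2$ and data $(u_{0,1},a_1)$, $(u_{0,2},a_2)$ satisfying (H4). We put $P=h_1(1-h_2)$, which vanishes for $\xi\notin[0,1]$. We begin with the inequality that takes the place of strong traces at $\Gamma'$.

\begin{lemma}\label{L:5.1}
Let $g\in C^1([0,1])$ with $g(0)=g(1)=0$. Let $\ell_1,\ell_2:(0,1)\to[0,1]$ be nonincreasing, and assume that for $i=1,2$,
$$
\int_0^1g'\ell_i=0,\qquad\int_k^1g'\ell_i\ge0\quad\text{whenever }g(k)=0.
$$
Then $\int_0^1g'\ell_1(1-\ell_2)\ge0$.
\end{lemma}

\begin{proof}
Write $\ell_i(\xi)=\mu_i((\xi,1])$ a.e., with probability measures $\mu_i$ on $[0,1]$. Let $G_i(k)=\int_{(k,1]}g\,d\mu_i$. Then
$$
\int_k^1g'\ell_i=G_i(k)-g(k)\,\mu_i((k,1]).
$$
So $\int g\,d\mu_i=0$, and $G_i\ge0$ at the zeros of $g$. In fact $G_i\ge0$ everywhere. If $g(k)>0$ and $k_+$ is the nearest zero to the right of $k$, then
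$$G_i(k)=G_i(k_+)+\int_{(k,k_+]}g\,d\mu_i\ge0.$$
If $g(k)<0$ and $k_-$ is the nearest zero to the left, then
$$G_i(k)=G_i(k_-)-\int_{(k_-,k]}g\,d\mu_i\ge0.$$
Since $-\int_{[0,u)}g\,d\mu_2=G_2(u-)$ for $u>0$, we conclude that
\begin{align*}
\int_0^1g'\ell_1(1-\ell_2)&=\iint_{v<u}(g(u)-g(v))\,d\mu_1(u)\,d\mu_2(v)\\
&=\int_{[0,1]}G_1(v)\,d\mu_2(v)+\int_{(0,1]}G_2(u-)\,d\mu_1(u)\ge0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L:5.2}
For all $0\le\vp\in C_c^\infty(\NN)$ we have $\int_Q\int P\,\TT\vp\ge0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:2.1} with $\psi=1$ near $[0,1]$, so that its right side is zero. For $\vp\in C_c^\infty(Q)$ the assertion follows by multiplying by $\vp$, integrating by parts and removing the convolutions. By a partition of unity, it remains to consider $\vp$ supported in a chart of $\Gamma'$. Use the mollifiers \eqref{e2.moll} with two independent parameters. Since $A\nu=0$ on $S$, integration by parts over $D$ gives
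$$
\int_D\int_0^1h_1^\ve(1-h_2^{\ve'})\,\TT\vp\ge\int_S\vp\int_0^1g'\,h_1^\ve(1-h_2^{\ve'}).
$$
Let first $\ve\to0$ and then $\ve'\to0$. By \eqref{e2.weak},
$$
\int_D\int_0^1P\,\TT\vp\ge\int_S\vp\int_0^1g'\,\bar h_1(1-\bar h_2).
$$
By Definition~\ref{D:2.2}(b) and \eqref{e2.flux}, for a.e.\ $X\in S$ we have $\int_0^1g'\bar h_i=0$ and $\int_k^1g'\bar h_i\ge-|g(X,k)|$. The latter holds first for rational $k$, and then for all $k$ by continuity. Lemma~\ref{L:5.1} shows that the boundary term is nonnegative.
\end{proof}

We turn to $\Gamma''$, assuming $d''\ge1$. Let $r_0$ be the radius of the exterior balls, and set
$$
\rho(x'')=\min\Big\{\frac{|x''-z|^2-r_0^2}{2r_0}\ :\ \dist(z,\Om'')=r_0\Big\}.
$$
The function $\rho-|x''|^2/(2r_0)$ is concave. By the exterior ball condition, $\rho=s+s^2/(2r_0)$ on $\overline{\Om''}$, where $s=\dist(x'',\po\Om'')$. Mollifying $\rho$, we obtain smooth functions $\rho_\tau$, $0<\tau\le1$, such that
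\begin{equation}\label{e5.rho}
|\rho_\tau-\rho|\le\tau/2,\qquad|\nabla\rho_\tau|\le C,\qquad\nabla^2\rho_\tau\le r_0^{-1}I\qquad\text{on }\overline{\Om''}.
\end{equation}
Let $Q_\delta=Q\cap\{\rho<4\delta\}$. Since $\po\Om''$ is Lipschitz, for $0\le R\in C(\bar Q)$,
\begin{equation}\label{e5.layer}
|Q_\delta|\le C\delta,\qquad\limsup_{\delta\to0}\frac1\delta\int_{Q_\delta}R\le C\int_{\Gamma''}R.
\end{equation}

The next lemma shows that, at the levels above or below the boundary datum, a solution continues across $\Gamma''$ as a kinetic pair.

\begin{lemma}\label{L:5.3}
Let $h$ be a generalized solution with measure $m$. Let $U\subset\DD$ be an open set that meets $\Gamma''$, and assume that $a_0\le k$ on $U\cap\Gamma''$. Let $K\subset U$ be compact.
\begin{enumerate}
\item For $0<\tau\le\delta\le1$, with $K_{\tau,\delta}=K\cap Q\cap\{\rho_\tau<2\delta\}$,
\begin{equation}\label{e5.small}
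\int_{K_{\tau,\delta}}\int_k^\infty h\,|\sigma\nabla\rho_\tau|^2\le C_K\delta^2,\qquad
\int_{K_{\tau,\delta}}\int_k^\infty h\,|\sigma\nabla\rho_\tau|\le C_K\delta^{3/2}.
\end{equation}
\item The extension $H$ of $h$ by $0$ outside $Q$ belongs to a kinetic pair $(H,M)$ in $U\times(k,\infty)$, with $M=0$ for $\xi>1$. Moreover, $m((K\cap Q)\times I)<\infty$ for every compact $I\subset(k,\infty)$.
\end{enumerate}
If instead $a_0\ge k$ on $U\cap\Gamma''$, the same holds on $(-\infty,k)$, with $1-h$ in \eqref{e5.small}, with the extension of $h$ by $1$, and with $M=0$ for $\xi<0$.
\end{lemma}

\begin{proof}
By (c), $E_h^+(k',\vp)\ge0$ for all $k'\ge k$ and $0\le\vp\in C_c^\infty(U)$; for $k'>1$ this is trivial. Choose a smooth $\beta\ge0$ that is concave on $[-1,\infty)$, constant on $[3,\infty)$, and satisfies $\beta''\le-1$ on $[-1,2]$. Then $\beta'\ge0$ on $[-1,\infty)$. Take $0\le\vp\in C_c^\infty(U)$ with $\vp=1$ on $K$. By \eqref{e5.rho} and $A\ge0$, we have in $Q$
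$$
\TT\big(\vp\,\beta(\rho_\tau/\delta)\big)\le C+\frac C\delta1_{Q_\delta}-\frac{\vp}{\delta^2}\,1_{\{\rho_\tau<2\delta\}}|\sigma\nabla\rho_\tau|^2.
$$
So $E_h^+(k,\vp\,\beta(\rho_\tau/\delta))\ge0$ and \eqref{e5.layer} give the first estimate in \eqref{e5.small}. The second follows by the Cauchy--Schwarz inequality.

Define $M$ on $U\times(k,\infty)$ by \eqref{e2.m} with the plus sign. It is a nonnegative distribution, hence a Radon measure. It coincides with $m$ over $U\cap Q$, which proves the finiteness of $m$. It vanishes for $\xi>1$, and $\LL H=\po_\xi M$ by Fubini's theorem.

To prove \eqref{e2.diss} for $(H,M)$, let $0\le\Phi\in C_c^\infty(U\times(k,\infty))$. The function $\zeta=\omega(\rho_\delta/\delta)$, restricted to $\Om''$, has compact support there. Test \eqref{e2.diss} for $(h,m)$ with $\Phi\zeta$, and use $\int\Phi\zeta\,dm\le\int\Phi\,dM$. This gives
$$
\int\Phi\,dM+\int_Q\int h\,\zeta\,\{2e\cdot\sigma\nabla_x\Phi+|e|^2\po_\xi\Phi\}\ge-2\int_Q\int h\,\Phi\,e\cdot\sigma\nabla\zeta.
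$$
The right side is $O(\delta^{1/2})$ by \eqref{e5.small}, and we let $\delta\to0$.

The other case follows in the same way with $E_h^-$, since $1-H$ is then the extension of $1-h$ by zero.
\end{proof}

\begin{theorem}\label{T:5.1}
If $a_1\le a_2$ a.e.\ on $\Gamma''$, then for a.e.\ $t\in(0,T)$,
\begin{equation}\label{e5.main}
\int_\Om\int_0^1h_1(t)(1-h_2(t))\,d\xi\,dx\le\int_\Om(u_{0,1}-u_{0,2})^+\,dx.
\end{equation}
\end{theorem}

\begin{proof}
By Definition~\ref{D:2.2}(d), it suffices to show that
\begin{equation}\label{e5.goal}
\int_Q\int P\,\theta'(t)\ge0\qquad\text{for all }0\le\theta\in C_c^\infty(0,T).
\end{equation}
If $d''=0$, this is Lemma~\ref{L:5.2}. Assume $d''\ge1$.

\medskip
Step \#1. (The boundary layer) For $0<4\tau\le\delta\le1$ let
$$
\lambda(s)=c_{\tau,\delta}\int_0^s\omega(s'/\tau)\big(1-\omega(s'/\delta)\big)\,ds',
$$
where $c_{\tau,\delta}\le2/\delta$ is chosen so that $\lambda=1$ on $[2\delta,\infty)$. Then $0\le\lambda'\le2/\delta$ and $\lambda''\le C(\tau\delta)^{-1}1_{(\tau,2\tau)}$. Let $\zeta=\lambda(\rho_\tau)$ in $\Om''$ and $\zeta=0$ outside. Then $\zeta\in C_c^\infty(\Om'')$, and $\zeta=1$ in $Q\setminus Q_\delta$. By \eqref{e5.rho}, in $Q$,
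\begin{equation}\label{e5.zeta}
\TT\zeta\le\frac C\delta1_{Q_\delta}+\frac C{\tau\delta}1_{\{\rho_\tau<2\tau\}}|\sigma\nabla\rho_\tau|^2,\qquad
|\sigma\nabla\zeta|\le\frac2\delta1_{\{\rho_\tau<2\delta\}}|\sigma\nabla\rho_\tau|.
\end{equation}
Lemma~\ref{L:5.2} applies to $\theta\zeta$, multiplied by a cutoff in $x'$ equal to $1$ near $\overline{\Om'}$. So \eqref{e5.goal} will follow from
\begin{equation}\label{e5.red}
\limsup_{\delta\to0}\ \limsup_{\tau\to0}\int_Q\int P\,\theta\,\TT\zeta\le0.
\end{equation}

\medskip
Step \#2. (Splitting the levels) Fix $\alpha>0$. By (H4), there is a compact $K\subset\Gamma''$, whose complement in $\Gamma''$ has measure less than $\alpha$, at each point of which $a_1$ and $a_2$ are continuous and $a_1\le a_2$. For $X_0\in K$ choose nondegenerate compact intervals
$$
I^-\subset(a_1(X_0)-\alpha,\,a_1(X_0)),\qquad I^+\subset(a_1(X_0),\,a_1(X_0)+\alpha)\setminus\{a_2(X_0)\}.
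$$
Neither contains $a_1(X_0)$ or $a_2(X_0)$. Let $\psi^+(\xi)$ be smooth and nondecreasing, equal to $0$ to the left of $I^+$ and to $1$ to its right. Let $\psi^-(\xi)$ be smooth and nonincreasing, equal to $1$ to the left of $I^-$ and to $0$ to its right.

By continuity, on a neighborhood of $X_0$ in $\Gamma''$, each $a_i$ stays on one side of each of $I^+$ and $I^-$, at a positive distance. In particular, there are $k^\pm$ such that, on this neighborhood,
$$
a_1\le k^+<\min I^+,\qquad a_2\ge k^->\max I^-.
$$
Choose a chart $U$ of $\Gamma''$ around $X_0$, so small that these properties hold near $\bar U\cap\Gamma''$. By Lemma~\ref{L:5.3}, both $m_1$ and $m_2$ are finite on $(U\cap Q)\times(I^+\cup I^-)$.

Cover $K$ by finitely many such charts $U_j$, with associated functions $\psi_j^\pm$. Take $0\le\vp_j\in C_c^\infty(U_j)$ with $\sum\vp_j\le1$ everywhere and $\sum\vp_j=1$ on $K$. Define $R(X,\xi)$ by
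\begin{equation}\label{e5.part}
1=\sum_j\vp_j(X)\big(\psi_j^+(\xi)+\psi_j^-(\xi)\big)+R(X,\xi).
\end{equation}
Then $R$ is continuous, $0\le R\le1$, and $\int_0^1R\,d\xi\le2\alpha$ on $K$. By \eqref{e5.layer},
\begin{equation}\label{e5.R}
\limsup_{\delta\to0}\frac1\delta\int_{Q_\delta}\int_0^1R\le C\alpha,
\end{equation}
with $C$ independent of $\alpha$.

\medskip
Step \#3. (Levels near the datum) Let
$$
\Theta(\tau)=\frac1\tau\int_{Q\cap\{\rho_\tau<2\tau\}}\int P\,|\sigma\nabla\rho_\tau|^2.
$$
Insert \eqref{e5.part}. Use $P\le h_1$ in the terms with $\psi_j^+$, and $P\le1-h_2$ in those with $\psi_j^-$. By \eqref{e5.small} with $\delta=\tau$, these terms are $O(\tau)$. So \eqref{e5.R} gives $\limsup_{\tau\to0}\Theta(\tau)\le C\alpha$. As $\Theta$ does not depend on $\alpha$, we have $\Theta(\tau)\to0$. Now \eqref{e5.zeta} yields
$$
\int_Q\int PR\,\theta\,\TT\zeta\le\frac C\delta\int_{Q_\delta}\int_0^1R+\frac C\delta\,\Theta(\tau).
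$$
Hence the term $R$ contributes at most $C\alpha$ to \eqref{e5.red}, with $C$ independent of $\alpha$.

\medskip
Step \#4. (Levels away from the datum) Fix $j$, and drop it from $U_j$ and $\psi_j^\pm$. We claim that for all $0\le\vp\in C_c^\infty(U)$,
\begin{equation}\label{e5.kato}
\begin{aligned}
\int_Q\int P\psi^+\,\TT\vp&\ge-\int_{Q\times\R}\vp\,|(\psi^+)'|\,dm_2,\\
\int_Q\int P\psi^-\,\TT\vp&\ge-\int_{Q\times\R}\vp\,|(\psi^-)'|\,dm_1.
\end{aligned}
\end{equation}
Let $(H_1,M_1)$ be the extension of $h_1$ by zero to $U\times(k^+,\infty)$ given by Lemma~\ref{L:5.3}. Define $H_1^{-\ve}$ by \eqref{e2.moll} with $-\ve$ in place of $\ve$. For small $\ve$ it vanishes near $\supp\vp\setminus Q$, while $h_2^\ve$ is defined near $\supp\vp\cap\bar Q$.

Apply Lemma~\ref{L:2.1} to $P_\ve=H_1^{-\ve}(1-h_2^\ve)$, with $\psi$ equal to $\psi^+$ times a cutoff at large $\xi$. On the support of $M_1$ we have $\psi'\ge0$. So $M_1$, which may charge the boundary, does not appear, and
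$$
\int\psi^+\LL P_\ve\,d\xi\le\int(\psi^+)'\,dm_2^\ve(X,\cdot)\qquad\text{for }X\in Q\cap\supp\vp.
$$
Multiply by $\vp$ and integrate by parts over $Q$. There are no boundary terms, since $\vp P_\ve$ has compact support in $Q$. Letting $\ve\to0$ and using \eqref{e2.mconv} gives the first inequality in \eqref{e5.kato}. For the second, use $h_1^\ve(1-H_2^{-\ve})$, where $H_2$ is the extension of $h_2$ by $1$ to $U\times(-\infty,k^-)$. This time $(\psi^-)'\le0$, so $M_2$ does not appear.

Now put $\phi=\theta\vp_j$ and take $\vp=\phi(1-\zeta)$ in \eqref{e5.kato}. We have
$$
\TT(\phi(1-\zeta))=(1-\zeta)\TT\phi-\phi\,\TT\zeta-2\,\sigma\nabla\phi\cdot\sigma\nabla\zeta.
$$
The first term on the right is controlled by \eqref{e5.layer}, and the last by \eqref{e5.zeta} and \eqref{e5.small}. We obtain, uniformly in $\tau$,
$$
\int_Q\int P\psi^\pm\phi\,\TT\zeta\le C_j\delta+C_j\delta^{1/2}+C_j\,(m_1+m_2)\big((U\cap Q_\delta)\times I^\pm\big).
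$$
The last term tends to $0$ with $\delta$, because the measures are finite there and the sets $Q_\delta$ decrease to the empty set.

Summing over $j$ and adding the result of Step \#3, we find that the left side of \eqref{e5.red} is at most $C\alpha$. Since $\alpha$ is arbitrary, \eqref{e5.red} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1.1}]
Let $h$ be a generalized solution given by Theorem~\ref{T:4.1}. Theorem~\ref{T:5.1} with $h_1=h_2=h$ gives $h(1-h)=0$ a.e. As $h$ is nonincreasing in $\xi$, we have $h=\chi_u$ with $u=\int_0^1h\,d\xi$. By Lemma~\ref{L:3.1}, $u$ is an entropy solution.

If $u_1,u_2$ are entropy solutions, then $\chi_{u_1},\chi_{u_2}$ are generalized solutions by the same lemma. Inequality \eqref{e5.main} then reads \eqref{e1.comp}, and uniqueness follows.

Finally, $\chi_u$ is the only weak-$*$ limit point of $\chi_{u^\ve}$. Therefore
$$
\int_Q|u^\ve-u|=\int_Q\int_0^1(\chi_{u^\ve}-\chi_u)(1-2\chi_u)\to0,
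$$
which completes the proof.
\end{proof}

\end{document}
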